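\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Mor}{\mathcal{M}or}
\newcommand{\Mb}{\overline{\mathcal{M}}}
\newcommand{\Sol}{\mathcal{S}}
\newcommand{\bF}{\underline{F}}
\newcommand{\bI}{\underline{I}}
\newcommand{\nil}{\mathfrak{n}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem*{theo*}{Theorem}
\newtheorem{lemm}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem*{prop*}{Proposition}
\newtheorem*{coro}{Corollary}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\theoremstyle{remark}
\newtheorem*{rema}{Remark}

\begin{document}

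\title{Maximality of the four-point Gromov--Witten problems in genus zero on Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a Grassmannian with its standard real structure. A four-point genus zero Gromov--Witten invariant of $X$ counts rational curves meeting four Schubert varieties, the cross-ratio of the four points being free. It bounds the number of real curves from above. We prove that the bound is always attained: there are four real flags in $\C^n$ for which all the curves are real, simultaneously for all Grassmannians of $\C^n$, all degrees and all Schubert conditions. The flags are explicit. We show that the solutions form a finite \'etale cover of the spectrum of a ring of Laurent series over $\Z$, and Minkowski's theorem forces this cover to be trivial.
\end{abstract}

\noindent{\small Keywords: stable maps, rational curves, real enumerative geometry, Schubert calculus.\\
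AMS Classification: 14N35, 14N15, 14P99, 14M15.}

\section*{Introduction}

Let $X$ be the Grassmannian of $k$-dimensional subspaces of $\C^n$, and let $d$ and $m$ be positive integers. The space $\Mb_m^d(X)$ of genus zero stable maps of degree $d$ with $m$ marked points is a normal projective variety of dimension $k(n-k)+nd+m-3$. It comes with evaluation morphisms $ev_1,\dots,ev_m$ to $X$. Take Schubert varieties $\Omega_1,\dots,\Omega_m$ in general position whose codimensions add up to this dimension. The set
$$ev_1^{-1}(\Omega_1)\cap\dots\cap ev_m^{-1}(\Omega_m)$$
is then finite, and its cardinality is a Gromov--Witten invariant of $X$ (cf.\ \cite{F-P}).

Complex conjugation induces a real structure on $\Mb_m^d(X)$, whose real part we denote by $\R\Mb_m^d(X)$. When the $\Omega_i$ are real, the number of solutions lying in the real part depends on their position. Lower bounds for such numbers come from orientations of the real part. This is the theory of Welschinger \cite{W1,W3}, and for convex surfaces the relevant Stiefel--Whitney class was determined by Puignau \cite{P}. At the other extreme, Fulton \cite{F} asked how many solutions of an enumerative problem can be real. The problem is called \emph{maximal} when they can all be real.

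In degree zero, that is, for classical Schubert calculus on $X$, every problem is maximal by a theorem of Vakil \cite{V}. In positive degree, the following is known for projective spaces.

\begin{prop*}[Sottile \cite{S1} for $d=1$, Brugall\'e--Puignau \cite{B-P} for $d=2$]
If $k=1$ and $d\leq2$, the problem above is maximal.
\end{prop*}

For arbitrary $k$ and $d$, Sottile \cite{S2} considered the variant in which the marked points are fixed on the source. He proved maximality when all the conditions but two are divisors, and asked what happens for arbitrary Schubert conditions. The variant agrees with our problem when $m=3$. These three-point invariants are intersection numbers on two-step flag varieties \cite{BKT}, and Coskun \cite{C} computed them by degenerations. When $m=4$ the source has a modulus, which becomes one of the unknowns. The invariants then belong to the big quantum cohomology of $X$. They are the degrees of the Gromov--Witten divisors on $\Mb_{0,4}$ (cf.\ \cite{CG}). We prove that all these problems are maximal.

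\begin{theo*}
For every $n\geq 2$ there is a non-empty open set of quadruples of real flags in $\C^n$ with the following property. Let $0<k<n$ and $d\geq1$. Let $\Omega_1,\dots,\Omega_4\subset X$ be any Schubert varieties for these four flags whose codimensions add up to $k(n-k)+nd+1$. Then the scheme
$$ev_1^{-1}(\Omega_1)\cap ev_2^{-1}(\Omega_2)\cap ev_3^{-1}(\Omega_3)\cap ev_4^{-1}(\Omega_4)$$
is finite and reduced, and all its points lie in $\R\Mb_4^d(X)$.
\end{theo*}

The proofs in \cite{V,S2,B-P} follow the solutions through a degeneration and identify their limits. We also degenerate the flags, but we never identify a limit. We show instead that, for suitable flags over $\Z((t_1))\cdots((t_n))$, the solutions neither collide nor escape in \emph{any} characteristic. This ring has no non-trivial finite \'etale cover, so every solution is defined over it. Collisions are detected by square-zero Higgs fields, in the spirit of Laumon's very stable bundles \cite{L} and of Belkale's tangent space approach to transversality \cite{Be}. Ruling them out is a matter of linear algebra over a valued field.

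We do not settle the question for an arbitrary number of conditions. In particular, four conditions force $d\leq2$ when $k=1$, so the theorem is new only for Grassmannians other than projective spaces. It says nothing about plane curves through $3d-1$ points.

\tableofcontents

\section{Preliminaries}

From now on $X$ denotes the Grassmannian as a scheme over $\Z$. A \emph{flag} over a ring $R$ is a chain $F_1\subset\dots\subset F_n=R^n$ of direct summands of ranks $1,\dots,n$. A \emph{field over $R$} is a field with a homomorphism from $R$, not necessarily injective. Over such a field, $\nil(F)$ is the space of endomorphisms $A$ with $AF_i\subset F_{i-1}$ for all $i$, where $F_0=0$. We write $\{A,B\}=AB+BA$.

\subsection{Schubert conditions}

The \emph{position} of a subspace $\Lambda$ with respect to $F$ is the set of indices $i$ such that $\Lambda\cap F_i\neq\Lambda\cap F_{i-1}$. The subspaces in position $I=\{i_1<\dots<i_k\}$ form the Schubert cell $\Omega^\circ_I(F)$. It is smooth over $R$, of codimension
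$$c(I)=\sum_{j=1}^k(n-k+j-i_j).$$
Its closure $\Omega_I(F)$ is obtained by adding cells of larger codimension.

\begin{lemm}\label{position}
Let $\Lambda,\Lambda'$ be $k$-dimensional subspaces in positions $I,I'$. If $\dim\Lambda\cap\Lambda'\geq k-\ell$, then $|c(I)-c(I')|\leq(n-1)\ell$.
\end{lemm}

\begin{proof}
The position of $\Lambda\cap\Lambda'$ is contained in $I\cap I'$. So $I'$ is obtained from $I$ by replacing at most $\ell$ elements, and each replacement changes the sum by at most $n-1$.
\end{proof}

\subsection{Space of stable maps}

Let $\Mor_d(X)$, for $d\geq0$, be the scheme of morphisms $u:\PP^1\to X$ of degree $d$. Such a morphism amounts to a subbundle $S\subset\mathcal{O}^n$ of rank $k$ and degree $-d$. We denote the quotient by $Q$. Since $u^*T_X=\mathcal{H}om(S,Q)$ is globally generated, $\Mor_d(X)$ is smooth over $\Z$, of relative dimension $k(n-k)+nd$.

On an irreducible source we place the marked points at
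$$z_1=0,\qquad z_2=\infty,\qquad z_3=1,\qquad z_4=x .$$
Let $\bF=(F^1,\dots,F^4)$ be flags over $R$, and let $\bI=(I_1,\dots,I_4)$ be positions.

\begin{defi}
The \emph{scheme of solutions} $\Sol(d,\bI,\bF)$ is the locally closed subscheme of $\bigl(\Mor_d(X)\times(\mathbb{A}^1\setminus\{0,1\})\bigr)_R$ formed by the pairs $(u,x)$ with $u(z_i)\in\Omega^\circ_{I_i}(F^i)$ for $i=1,\dots,4$. Its \emph{expected dimension} is
$$\delta(d,\bI)=k(n-k)+nd+1-\sum_{i=1}^4c(I_i).$$
\end{defi}

When $\delta(d,\bI)=0$, we denote the corresponding Gromov--Witten invariant by $N(d,\bI)$. For a given $n$ there are only finitely many such data $(k,d,\bI)$. We recall a consequence of Kleiman's theorem.

\begin{prop}[{\it Cf.} {\cite[Lemma 14]{F-P}}]\label{kleiman}
Suppose that $\delta(d,\bI)=0$, and let $\bF$ be general over an algebraically closed field of characteristic zero. Then $\bigcap_i ev_i^{-1}(\Omega_{I_i}(F^i))$ consists of $N(d,\bI)$ reduced points and coincides with $\Sol(d,\bI,\bF)$.
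\end{prop}

\subsection{Evaluation morphism}

Let $(u,x)$ be a point of $\Sol(d,\bI,\bF)$ with values in a field $K$. Let $\nu_i$ be the normal space to the $i$-th cell at $u(z_i)$. Evaluation at the marked points gives a linear map
$$D:H^0(\PP^1,\mathcal{H}om(S,Q))\longrightarrow\nu_1\oplus\dots\oplus\nu_4 .$$
The differential of the equations of $\Sol(d,\bI,\bF)$ is
\begin{equation}\label{diff}
(\sigma,\dot x)\longmapsto D\sigma+\dot x\,(0,0,0,u'(x)).
\end{equation}
An \emph{obstruction} at $(u,x)$ is a linear form on $\bigoplus\nu_i$ which vanishes on the image of $D$.

The tangent space to the $i$-th cell is the image in $\Hom(S_{z_i},Q_{z_i})$ of the endomorphisms preserving $F^i$. In every characteristic, the annihilator of these endomorphisms for the trace form is $\nil(F^i)$. Hence
$$\nu_i^*=\{A\in\nil(F^i)\ :\ \im A\subset S_{z_i}\subset\ker A\},$$
and an obstruction is a quadruple $(A_1,\dots,A_4)$ of square-zero endomorphisms.

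\begin{lemm}\label{obstruction}
Let $(A_1,\dots,A_4)$ be an obstruction at $(u,x)$.
\begin{enumerate}
\item We have $A_1+A_2+A_3+A_4=0$, and
\begin{equation}\label{cross}
\{A_1,A_2\}=(x-1)\{A_1,A_3\},\qquad\{A_1,A_4\}=-x\{A_1,A_3\}.
\end{equation}
\item There is $P\in\End(K^n)$ preserving $S_x$ such that $P^2=x\{A_1,A_2\}$ and
$$\tr(P|S_x)=-x(x-1)\tr\bigl(A_4\circ u'(x)\bigr).$$
\end{enumerate}
\end{lemm}

\begin{proof}
By Serre duality, the $A_i$ are the residues of a section $\varphi$ of
$$\mathcal{H}om(Q,S)\otimes\omega_{\PP^1}(z_1+\dots+z_4).$$
We regard $\varphi$ as a form with values in $\End(K^n)$. Then $\varphi^2=0$, the residues add up to zero, and $\varphi=\psi(z)\,dz/\bigl(z(z-1)(z-x)\bigr)$ with
\begin{align*}
\psi(z)&=(z-1)(z-x)A_1+z(z-x)A_3+z(z-1)A_4\\
&=xA_1+zC-z^2A_2
\end{align*}
for some matrix $C$. The coefficients of the identity $\psi^2=0$ give
$$\{A_1,C\}=\{A_2,C\}=0,\qquad C^2=x\{A_1,A_2\}.$$
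Thus $\{A_1,\psi(z)\}=-z^2\{A_1,A_2\}$. Taking $z=1$ and $z=x$ yields \eqref{cross}.

Put $P=\psi'(x)=C-2xA_2$, so that $P^2=C^2$. A local section $s$ of $S$ satisfies $\psi s=0$. Differentiating, we get
$$Ps(x)=-\psi(x)s'(x)=-x(x-1)A_4s'(x).$$
This vector lies in $S_x$. Since $u'(x)$ sends $s(x)$ to the class of $s'(x)$ in $Q_x$, the second assertion follows.
\end{proof}

\subsection{Laurent series}

Set $R_0=\Z$ and $R_j=R_{j-1}((t_j))$. These are regular Noetherian domains of characteristic zero in which no integer $e>1$ is invertible. The next lemma is a form of Abhyankar's lemma (cf.\ \cite[Exp.~XIII]{SGA}, and \cite{I} for its use over $\Z$).

\begin{lemm}\label{minkowski}
Every finite \'etale $R_j$-algebra is a product of copies of $R_j$.
\end{lemm}

\begin{proof}
For $j=0$ this is Minkowski's theorem. Assume it for $R=R_{j-1}$, and write $t=t_j$. Let $B$ be a connected finite \'etale $R((t))$-algebra, and let $B_0$ be the integral closure of $R[[t]]$ in $B$. It is a normal domain, finite over $R[[t]]$. The derivation $\theta=t\,d/dt$ extends to $B$.

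Let $\mathfrak p$ be a height one prime of $B_0$ containing $t$, with ramification index $e$. The completed local ring at $\mathfrak p$ is $\kappa[[\varpi]]$, where $\kappa$ is finite over $\Frac R$ and $\varpi^e\in\kappa^*t$. On this ring $\theta=\frac1e\varpi\,d/d\varpi$. It follows that $\theta$ preserves $B_0$, $\mathfrak p$ and the symbolic power $\mathfrak p^{(2)}$, and that it acts on $\mathfrak p/\mathfrak p^{(2)}$ as multiplication by $1/e$. This is a non-zero torsion-free $R$-module of finite type. So $1/e$ is integral over $R$, whence $e=1$.

By Zariski--Nagata purity, $B_0$ is \'etale over $R[[t]]$. The algebra $B_0/tB_0$ is split by induction, and the splitting lifts to $B_0$ by completeness.
\end{proof}

\begin{lemm}\label{absolute}
Let $R$ be a Noetherian ring and $K$ a field over $R((t))$. Then $K$ has a non-archimedean absolute value such that $|R|\leq1$ and $0<|t|<1$.
\end{lemm}

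\begin{proof}
The image of $R[[t]]$ in $K$ is a Noetherian domain in which $t$ is neither zero nor a unit. By Krull--Akizuki, its localization at a minimal prime over $t$ is dominated by a discrete valuation ring with the same field of fractions. The corresponding absolute value extends to $K$.
\end{proof}

When we use this lemma, $O$ denotes the ring of integers of $K$ and a bar denotes reduction. The residue field is a field over $R$. Its characteristic may differ from that of $K$.

\section{Results}

\subsection{Regular quadruples of flags}

\begin{defi}
Let $\bF$ be four flags over a field. A \emph{system} for $\bF$ is a quadruple $(A_1,\dots,A_4)$ such that
$$A_i\in\nil(F^i),\qquad A_i^2=0,\qquad A_1+A_2+A_3+A_4=0,$$
and such that $\{A_1,A_2\}$ and $\{A_1,A_3\}$ are linearly dependent.
\end{defi}

These are closed conditions, and they do not involve $x$. By Lemma \ref{obstruction}, every obstruction is a system. For a system we put $Z_j=\{A_1,A_j\}$ for $j=2,3,4$. These three matrices add up to zero, so they span a space of dimension at most one. The matrix
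\begin{equation}\label{Z}
Z=Z_2=(A_1+A_2)^2=(A_3+A_4)^2=\{A_3,A_4\}
\end{equation}
commutes with each $A_i$, because $A_i^2=0$.

\begin{defi}
Four flags $\bF$ over $R$ are \emph{regular} if, over every algebraically closed field $K$ over $R$, every non-zero system has the following two properties.
\begin{itemize}
\item[(R1)] None of $Z_2,Z_3,Z_4$ is zero.
\item[(R2)] Let $\Lambda$ be a subspace with $\im A_4\subset\Lambda\subset\ker A_4$. Let $P\in\End(K^n)$ satisfy $P\Lambda\subset\Lambda$ and $P^2\in K^*Z$. Then $\tr(P|\Lambda)\neq0$.
\end{itemize}
\end{defi}

\subsection{Smoothness and properness}

\begin{prop}\label{smooth}
Let $\bF$ be regular over $R$. For all $k$, $d\geq 0$ and $\bI$, the differential \eqref{diff} is surjective at every point of $\Sol(d,\bI,\bF)$. This scheme is therefore smooth over $R$ of relative dimension $\delta(d,\bI)$, and it is empty if $\delta(d,\bI)<0$.
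\end{prop}

\begin{proof}
At a geometric point, a linear form vanishing on the image of \eqref{diff} is an obstruction with $\tr(A_4\circ u'(x))=0$. It is zero by Lemma \ref{obstruction} and (R2), applied with $\Lambda=S_x$. The rest is the Jacobian criterion.
\end{proof}

The dimension count in the next proof is that of Bertram's moving lemma \cite{Ber}.

\begin{prop}\label{proper}
Let $O$ be a discrete valuation ring with field of fractions $K$. Let $\bF$ be four flags over $O$ whose reduction is regular. If $\delta(d,\bI)=0$, then every $K$-point of $\Sol(d,\bI,\bF)$ extends to an $O$-point.
\end{prop}

\begin{proof}
Let $(u,x)$ be a $K$-point. We first show that the source does not degenerate. Since $\delta(d,\bI)=0$, the target of $D$ has dimension one more than its source. So there is a non-zero obstruction. Scale it to be integral with non-zero reduction. The reduction is a system, so $Z_2,Z_3,Z_4$ have non-zero reductions by (R1). By \eqref{cross}, $x$ and $x-1$ are units. The four marked points therefore stay distinct.

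By properness of the Quot scheme, $S$ extends to a subsheaf of $\mathcal{O}^n$ on $\PP^1_O$ with flat quotient. Let $S_0\subset\mathcal{O}^n$ be its special fibre, and let $\tilde S$ be the saturation of $S_0$. Denote by $\ell$ the length of $\tilde S/S_0$, and by $\ell_i$ its length at $z_i$. Then $\tilde S$ defines a morphism of degree $d-\ell$. Let $\tilde I_i$ be the position of $\tilde S_{z_i}$.

Let $\Lambda_i\in X$ be the specialization of $u(z_i)$. It lies in $\Omega_{I_i}(F^i)$. Both $\Lambda_i$ and $\tilde S_{z_i}$ contain the image of the fibre of $S_0$ at $z_i$, which has dimension at least $k-\ell_i$. Lemma \ref{position} gives $c(\tilde I_i)\geq c(I_i)-(n-1)\ell_i$, and so
$$\delta(d-\ell,\tilde{\bI})\leq-n\ell+(n-1)\sum_i\ell_i\leq-\ell .$$
On the other hand $\delta(d-\ell,\tilde{\bI})\geq0$ by Proposition \ref{smooth}. Hence $\ell=0$, and $u$ extends to a morphism over $O$. Moreover $c(\tilde I_i)=c(I_i)$ for all $i$, so each $\Lambda_i=\tilde S_{z_i}$ lies in the open cell of $\Omega_{I_i}(F^i)$.
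\end{proof}

\subsection{Statement of the results}\label{flags}

Let $e_1,\dots,e_n$ be the standard basis, and define two opposite flags by
$$E^+_i=\langle e_1,\dots,e_i\rangle,\qquad E^-_i=\langle e_n,\dots,e_{n-i+1}\rangle .$$
We define a basis $h^m_1,\dots,h^m_m$ of $(R_{m-1})^m$ by induction on $m$. We set $h^1_1=e_1$ and
\begin{equation}\label{basis}
h^{m+1}_1=e_{m+1}-\sum_{j=1}^m t_m^{\,j}\,h^m_j,\qquad h^{m+1}_{j+1}=h^m_j\quad(1\leq j\leq m).
\end{equation}
Let $H^m$ be the flag with $H^m_i=\langle h^m_1,\dots,h^m_i\rangle$. Let $g\in GL_n(R_n)$ be given by
$$g(h^n_{n+1-i})=t_n^{2^i}\,h^n_i\qquad(1\leq i\leq n).$$
Our four flags are
\begin{equation}\label{four}
\bF=(E^+,\ E^-,\ gE^+,\ gE^-).
\end{equation}
They are defined over $\Z[t_1,\dots,t_n,t_n^{-1}]$.

\begin{theo}\label{main}
The flags \eqref{four} are regular over $R_n=\Z((t_1))\cdots((t_n))$. For all $k$, $d$ and $\bI$ with $\delta(d,\bI)=0$, the scheme $\Sol(d,\bI,\bF)$ is the disjoint union of $N(d,\bI)$ copies of $\Spec R_n$.
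\end{theo}

The theorem of the introduction follows by giving real values to the $t_j$ (see \ref{conclusion}).

\section{Proof}

We have to control the systems for the flags \eqref{four}. We first show that there is no analogue of a system for the three flags $(E^+,E^-,H^n)$. The quadruple \eqref{four} is obtained by gluing two copies of this triple along $H^n$ by means of $g$. A non-zero system must then be concentrated in the gluing region, and the growth of the exponents $2^i$ forces its dominant part to have rank two.

\subsection{Study of three flags}

\begin{prop}\label{three}
Let $K$ be a field over $R_{n-1}$, and let $A,B\in\End(K^n)$ satisfy
$$A\in\nil(E^+),\qquad B\in\nil(E^-),\qquad A+B\in\nil(H^n),\qquad A^2=B^2=0 .$$
Then $A=B=0$.
\end{prop}

\begin{proof}
The case $n=1$ is clear. Assume the statement in dimension $m$, and let $n=m+1$. We write $t=t_m$, $h_j=h^m_j$ and $v=\sum_j t^jh_j$. We give $K$ the absolute value of Lemma \ref{absolute}.

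\smallskip\noindent\emph{Reduction to dimension $m$.} In the decomposition $K^m\oplus Ke_{m+1}$,
$$A=\begin{pmatrix}A'&a\\0&0\end{pmatrix},\qquad B=\begin{pmatrix}B'&0\\ \xi&0\end{pmatrix},\qquad A'^2=B'^2=0,\quad A'a=0 .$$
Put $M=A'+B'$. Since $A+B$ kills $h^{m+1}_1=e_{m+1}-v$, we have $a=Mv$. The matrix $M^2=\{A',B'\}$ commutes with $A'$, so
\begin{equation}\label{odd}
A'M^rv=0\qquad\text{for every odd }r .
\end{equation}
On $K^{m+1}/\langle h^{m+1}_1\rangle\cong K^m$, the map $A+B$ induces $w\mapsto Mw+\xi(w)v$. This map belongs to $\nil(H^m)$. From now on we take coordinates in the basis $(h_j)$, and we set $\eta_j=M_{jj}$. We obtain $M_{lj}=-t^l\xi(h_j)$ for $l\geq j$, and therefore
\begin{equation}\label{lower}
M_{lj}=t^{\,l-j}\eta_j\qquad(l\geq j).
\end{equation}
If $A'=B'=0$, these formulas give $a=0$ and $\xi=0$, and we are done.

Otherwise, scale $(A,B)$ so that $(A',B')$ is integral with non-zero reduction. By \eqref{lower}, $\bar M$ is upper triangular. If all the $\bar\eta_j$ were zero, $(\bar A',\bar B')$ would contradict the induction hypothesis over the residue field. Let $i$ be the smallest index with $|\eta_i|=1$.

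\smallskip\noindent\emph{Size of the vectors $M^rv$.} Write $M^rv=\sum_j t^jy^{(r)}_jh_j$, so that $y^{(0)}_j=1$. By \eqref{lower},
$$y^{(r+1)}_l=\sum_{j\leq l}\eta_j\,y^{(r)}_j+\sum_{j>l}M_{lj}\,t^{\,j-l}y^{(r)}_j .$$
Hence all the $y^{(r)}_j$ are integral, and $\bar y^{(r)}_i=\bar\eta_i^{\,r}\neq0$. So the $i$-th coordinate of $M^rv$ has absolute value $|t|^i$, and the later coordinates are smaller.

Let $p_r$ be the vector formed by the first $i-1$ coordinates of $M^rv$, and let $T=(M_{lj})_{l,j<i}$. The entries of $p_{r+1}-Tp_r$ have absolute value at most $|t|^i$. The same is therefore true of $p_r-T^rp_0$. Now $\bar T$ is nilpotent, so $T^r$ tends to zero. Thus $t^{-i}M^rv$ is integral for all large $r$. Its reduction $w_r$ is non-zero, lies in $\langle h_1,\dots,h_i\rangle$, and satisfies $w_{r+1}=\bar Mw_r$.

\smallskip\noindent\emph{Contradiction.} On $\langle h_1,\dots,h_i\rangle$ the characteristic polynomial of $\bar M$ is $z^{i-1}(z-\bar\eta_i)$. So $\bar Mw_r=\bar\eta_iw_r$ for large $r$. If $r$ is also odd, \eqref{odd} gives $\bar A'w_r=0$, and hence $\bar B'w_r=\bar\eta_iw_r$. This is impossible, since $\bar B'$ is nilpotent and $\bar\eta_i\neq0$.
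\end{proof}

\subsection{Study of four flags}\label{gluing}

Let $K$ be an algebraically closed field over $R_n$, and let $(A_1,\dots,A_4)$ be a non-zero system for the flags \eqref{four}. We write $t=t_n$ and $h_i=h^n_i$, and we give $K$ the absolute value of Lemma \ref{absolute}. Consider the lattices
$$L=O^n=\bigoplus_i O\,h_i,\qquad L'=gL=\bigoplus_i O\,t^{2^i}h_i .$$
Scale the system so that $A_1,A_2$ preserve $L$, so that $A_3,A_4$ preserve $L'$, and so that at least one of the four corresponding reductions is non-zero. The operator
$$W=A_1+A_2=-A_3-A_4$$
preserves both lattices, and $Z=W^2$.

\subsubsection{Eigenvalues}

\begin{lemm}\label{unit}
The operator $Z$ has an eigenvalue of absolute value one.
\end{lemm}

\begin{proof}
Let $(W_{ij})$ be the matrix of $W$ in the basis $(h_i)$. Its matrix in the basis $(t^{2^i}h_i)$ is $(t^{2^j-2^i}W_{ij})$. Both matrices are integral. So the first has upper triangular reduction, the second has lower triangular reduction, and their diagonals agree.

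Suppose that this diagonal reduces to zero. Then the reductions of the pairs $(A_1,A_2)$ and $(g^{-1}A_3g,\,g^{-1}A_4g)$ both satisfy the hypotheses of Proposition \ref{three} over the residue field. They both vanish, contrary to our scaling. Hence $\bar W$ is not nilpotent.
\end{proof}

Write $K^n=U\oplus U_0$, where $U$ is the sum of the generalized eigenspaces of $Z$ for the eigenvalues of absolute value one, and $U_0$ is the sum of the others. The corresponding factors of the characteristic polynomial have coprime reductions. So the projection onto $U$ belongs to $O[Z]$. It commutes with the $A_i$ and preserves $L$ and $L'$.

The elementary divisors of $L'\subset L$ are therefore shared out between $U$ and $U_0$. Thus $L\cap U$ has a basis $f_1,\dots,f_r$ such that $t^{b_1}f_1,\dots,t^{b_r}f_r$ is a basis of $L'\cap U$, where $b_1<\dots<b_r$ are \emph{powers of two}. We have $r\geq2$, because $Z=\{A_1,A_2\}$ is invertible on $U\neq0$ and $A_1$ is nilpotent.

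\begin{lemm}\label{ranktwo}
We have $\dim U=2$. Moreover $Z_3$ and $Z_4$ are, in some order, $\beta Z$ and $-(1+\beta)Z$ with $|\beta|>1$.
\end{lemm}

\begin{proof}
We restrict all operators to $U$, and we take matrices and reductions in the basis $(f_j)$. An operator $B$ preserving $L'$ satisfies $|B_{ij}|\leq|t|^{b_i-b_j}$. Put $\varepsilon=|t|^{b_r-b_{r-1}}<1$. Since $b_r\geq2b_{r-1}$, we get
\begin{equation}\label{bounds}
|B_{rr}|\leq1,\qquad|B_{rj}|\leq\varepsilon,\qquad|B_{ij}|<\varepsilon^{-1}\qquad(i,j<r).
\end{equation}
In particular the last row of $\bar W$ is $(0,\dots,0,\bar W_{rr})$. As $\bar W$ is invertible, $|W_{rr}|=1$. So one of $A_3,A_4$, which we call $B$, satisfies $|B_{rr}|=1$. The identity $B^2=0$ gives
$$\sum_{i<r}B_{ri}B_{ir}=-B_{rr}^2 ,$$
and hence $|B_{ir}|\geq\varepsilon^{-1}$ for some $i<r$. Let $\mu$ be an entry of $B$ of largest absolute value. Then $|\mu|\geq\varepsilon^{-1}$. By \eqref{bounds}, the reduction $y$ of $B/\mu$ vanishes outside its last column. We write $y=w\otimes f_r^*$, with $w\neq0$.

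Since $Z\neq0$, the definition of a system provides $\beta\in K$ with $\{A_1,B\}=\beta Z$ on $K^n$. By \eqref{Z} we have $\{W,B\}=-Z$, so $\{A_2,B\}=-(1+\beta)Z$. We divide these two identities by $\mu$. As $\bar Z$ is invertible, $\beta/\mu$ is integral. If $\gamma$ denotes its reduction, then
$$\{\bar A_1,y\}=\gamma\bar Z,\qquad\{\bar A_2,y\}=-\gamma\bar Z .$$

Suppose that $\gamma=0$. For $i=1,2$ we then have
$$w\otimes(f_r^*\circ\bar A_i)=-(\bar A_iw)\otimes f_r^* .$$
So $f_r^*\circ\bar A_i$ is a multiple of $f_r^*$, and it is zero because $\bar A_i$ is nilpotent. Adding, we find $f_r^*\circ\bar W=0$, which is absurd.

Therefore $\gamma\neq0$, and $|\beta|=|\mu|>1$. The invertible matrix $\gamma\bar Z=\bar A_1y+y\bar A_1$ has rank at most two, so $r=2$. Finally, $Z_3+Z_4=-Z$.
\end{proof}

\subsubsection{Regularity}

\begin{prop}\label{regular}
The flags \eqref{four} are regular over $R_n$.
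\end{prop}

\begin{proof}
Property (R1) follows from Lemmas \ref{unit} and \ref{ranktwo}. Let $\Lambda$ and $P$ be as in (R2), with $P^2=cZ$ and $c\neq0$. Then $Z$ preserves $\Lambda$ and commutes with $P$. So
$$\Lambda=(\Lambda\cap U)\oplus(\Lambda\cap U_0),$$
and $P$ preserves both summands. By \eqref{Z}, $A_4$ is non-zero on the plane $U$. Since $\im A_4\subset\Lambda\subset\ker A_4$, the subspace $\Lambda\cap U$ is a line.

The eigenvalue of $P$ on this line has absolute value $|c|^{1/2}$. All its eigenvalues on $\Lambda\cap U_0$ are strictly smaller. Hence $|\tr(P|\Lambda)|=|c|^{1/2}\neq0$.
\end{proof}

\subsection{Conclusion}\label{conclusion}

\begin{proof}[Proof of Theorem \ref{main}]
Regularity is Proposition \ref{regular}. Suppose that $\delta(d,\bI)=0$. The scheme $\Sol(d,\bI,\bF)$ is separated and of finite type over $R_n$. It is \'etale by Proposition \ref{smooth}, and proper by Proposition \ref{proper} and the valuative criterion. So it is finite \'etale. By Lemma \ref{minkowski} it is a disjoint union of copies of $\Spec R_n$.

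It remains to count them. Let $K_0$ be an algebraic closure of $\Frac R_n$. Choose flags $\bF'$ over $K_0[[s]]$ which reduce to $\bF$ and are general over $K_0((s))$, and write $\Sol'=\Sol(d,\bI,\bF')$. By Proposition \ref{kleiman}, $\Sol'$ has exactly $N(d,\bI)$ points over a suitable finite extension $K$ of $K_0((s))$. Let $O$ be the ring of integers of $K$. Proposition \ref{proper} gives $\Sol'(K)=\Sol'(O)$. By Proposition \ref{smooth}, $\Sol'$ is \'etale along its special fibre. By Hensel's lemma, $\Sol'(O)\to\Sol(d,\bI,\bF)(K_0)$ is a bijection.
\end{proof}

\begin{proof}[Proof of the theorem of the introduction]
Consider the following property of non-zero elements $t_1,\dots,t_n$ of a field.
\begin{quote}
For each of the finitely many $(k,d,\bI)$ with $\delta(d,\bI)=0$, the scheme of solutions for the flags \eqref{four} has $N(d,\bI)$ distinct rational points at which \eqref{diff} is bijective.
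\end{quote}
It is expressed by an existential formula with integer coefficients. By Theorem \ref{main} it holds in the orderable field $\R((t_1))\cdots((t_n))$, hence in a real closure of this field. By Tarski's principle it holds for some real numbers $t_1,\dots,t_n$.

By the implicit function theorem, these real solutions persist for all real flags in a neighbourhood of the quadruple so obtained. The quadruples in this neighbourhood which are general in the sense of Proposition \ref{kleiman}, for all $(k,d,\bI)$, contain a non-empty open set. For them there are exactly $N(d,\bI)$ complex solutions, all reduced, and we have found $N(d,\bI)$ real ones.
\end{proof}

The same formula can be transferred to other fields. A field $K$ is \emph{large} when it is existentially closed in $K((t))$. Algebraically closed fields, $p$-adic fields and fields of Laurent series are large \cite{Pop}. A large field is therefore existentially closed in $K((t_1))\cdots((t_n))$, which is a field over $R_n$. Theorem \ref{main} gives the following statement.

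\begin{coro}
Let $K$ be a large field of any characteristic, for instance $\Q_p$ or $\mathbb{F}_p((t))$. There are four flags over $K$ for which every four-point problem with $\delta(d,\bI)=0$ has $N(d,\bI)$ distinct transverse solutions defined over $K$.
\end{coro}

\begin{rema}
The proof also locates the solutions. Each of them carries a non-zero obstruction. In Lemma \ref{ranktwo} we have $r=2$, and so $|\beta|=|\mu|=|t_n|^{b_1-b_2}$. By \eqref{cross}, the cross-ratio satisfies $|x-1|=|t_n|^{2^j-2^i}$ for some $i<j$. Thus, as $t_n$ tends to zero, the sources of all the solutions tend to the boundary point of $\Mb_{0,4}$ which separates $\{z_1,z_2\}$ from $\{z_3,z_4\}$.
\end{rema}

\end{document}
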